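\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\bf On the energy equality for the 3D Navier--Stokes equations:
proofs without duality or mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Berselli and Chiodaroli on the energy
equality for the Navier--Stokes equations in a smooth bounded domain.

Their gradient criteria for Leray--Hopf solutions are deduced from an identity for the
scalar product of the velocity at two different times.

Their theorem on very-weak solutions in the Shinbrot class is deduced from one weighted
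energy estimate and Gronwall's lemma. This estimate replaces the adjoint problem, the
maximal regularity theory and the iteration on the exponents. It treats the whole range,
endpoints included, at once.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain and let $0<T<\infty$. This note is about
the problem
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\pi&=0&&\text{in }(0,T)\times\Omega,\\
\nabla\cdot u&=0&&\text{in }(0,T)\times\Omega,\\
u&=0&&\text{on }(0,T)\times\partial\Omega,\\
u(0)&=u_0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
and about conditions under which its solutions satisfy
\begin{equation}\label{eq:EE}
\frac12\|u(t)\|^2+\int_0^t\|\nabla u(\tau)\|^2\dd\tau=\frac12\|u_0\|^2
\qquad\forall\,t\in[0,T].
\end{equation}
Here $\|\cdot\|$ is the norm of $L^2(\Omega)$. As usual, \eqref{eq:EE} refers to the
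representative of $u$ that is weakly continuous in time. The spaces $H$, $V$ and the
notions of solution are recalled in Section~\ref{sec:setting}.

The constructions of Leray~\cite{Ler} and Hopf~\cite{Hop} yield \eqref{eq:EE} as an
inequality. Prodi~\cite{Pro} and Lions~\cite{Lio} obtained equality for weak solutions in
$L^4(0,T;L^4(\Omega))$, and Shinbrot~\cite{Shi} for weak solutions such that
\begin{equation}\label{eq:Shinbrot}
u\in L^r(0,T;L^s(\Omega)),\qquad\frac2r+\frac2s=1,\qquad4\le s\le\infty.
\end{equation}
See \cite{Gal00,BY23} for surveys. Berselli and Chiodaroli~\cite{BC} proved two further
theorems, and our purpose is to simplify the proofs of both. The first one places the
assumption on the gradient.

\begin{theorem}[{\cite[Theorem~1]{BC}}]\label{thm:grad}
Let $u$ be a Leray--Hopf weak solution of \eqref{eq:NS} with datum $u_0\in H$. Suppose that
$\nabla u\in L^p(0,T;L^q(\Omega))$, where one of the following holds:
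\begin{itemize}
\item[(i)] $\frac32<q<\frac95$ and $p=\frac{q}{2q-3}$;
\item[(ii)] $\frac95\le q\le3$ and $p=\frac{5q}{5q-6}$;
\item[(iii)] $3<q\le\infty$ and $p=1+\frac2q$.
\end{itemize}
Then \eqref{eq:EE} holds.
\end{theorem}

\begin{remark}
The proof, given in Section~\ref{sec:weak}, allows $p=\frac{5q}{5q-6}$ for every
$q\ge\frac95$. This improvement of (iii) is due to Beir\~ao da Veiga and Yang~\cite{BY19}.
\end{remark}

The second theorem is harder, because neither the energy nor the dissipation is assumed to
be bounded. It extends a result of Galdi~\cite{Gal19a} for $r=s=4$.

\begin{theorem}[{\cite[Theorem~2]{BC}}]\label{thm:veryweak}
Let $u$ be a very-weak solution of \eqref{eq:NS} with datum $u_0\in H$, and suppose that
\eqref{eq:Shinbrot} holds. Then $u\in C([0,T];H)\cap L^2(0,T;V)$ and \eqref{eq:EE} holds.
\end{theorem}

\begin{remark}
The proof, given in Section~\ref{sec:veryweak}, uses \eqref{eq:Shinbrot} only through its
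consequence
\begin{equation}\label{eq:G}
G:=\frac{\|u\|_{L^4(\Omega)}^4}{1+\|u\|^2}\in L^1(0,T).
\end{equation}
Thus Theorem~\ref{thm:veryweak} is proved under this weaker hypothesis.
\end{remark}

Both proofs start from the ordinary differential equations for the coefficients of $u$ in
the eigenbasis of the Stokes operator $A$. For Theorem~\ref{thm:grad} we pair $u$ with a
time translate of itself. For Theorem~\ref{thm:veryweak} we pair it with
$(I+\varepsilon A)^{-1}u$.

\section{Functional setting and comparison with earlier proofs}\label{sec:setting}

We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ pairing, $\|\cdot\|_q$ for the norm of
$L^q(\Omega)$, $\|\cdot\|_{p,q}$ for the norm of the Bochner space $L^p(0,T;L^q(\Omega))$,
and $q'$ for the exponent conjugate to $q$. Let $\mathcal V$ be the set of solenoidal fields
in $C_0^\infty(\Omega)$. Its closures in $L^2(\Omega)$ and $H^1_0(\Omega)$ are $H$ and $V$,
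the latter with norm $\|\nabla v\|$. The elements of $H$ are the solenoidal $L^2$ fields
with zero normal trace, and they are orthogonal to gradients of functions in $H^1(\Omega)$.

We use two classical results.

\smallskip\noindent
\emph{The Stokes eigenfunctions} \cite[Ch.~I, \S2.6]{Tem}. There are an orthonormal basis
$\{e_k\}_{k\ge1}$ of $H$, numbers $\lambda_k>0$ and functions
$\pi_k\in C^\infty(\overline\Omega)$ such that
\[
e_k\in V\cap C^\infty(\overline\Omega),\qquad-\Delta e_k+\nabla\pi_k=\lambda_ke_k.
\]
It follows that
\begin{equation}\label{eq:eigen}
-(v,\Delta e_k)=\lambda_k(v,e_k)\quad(v\in H),\qquad
(\nabla v,\nabla e_k)=\lambda_k(v,e_k)\quad(v\in V),
\end{equation}
so $\{\lambda_k^{-1/2}e_k\}$ is an orthonormal basis of $V$. In particular, $v\in H$ lies in
$V$ exactly when $\sum_k\lambda_k(v,e_k)^2$ is finite, and this sum is then
$\|\nabla v\|^2$. For $v\in V$, the projections $P_Nv:=\sum_{k\le N}(v,e_k)e_k$ converge to
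$v$ in $V$, with $\|\nabla P_Nv\|\le\|\nabla v\|$.

\smallskip\noindent
\emph{The Gagliardo--Nirenberg inequality} \cite{Nir}. If $\frac95\le q\le\infty$,
$v\in H^1_0(\Omega)$ and $\nabla v\in L^q(\Omega)$, then
\begin{equation}\label{eq:GN}
\|v\|_{2q'}\le C_q\|v\|^{1-\theta}\|\nabla v\|_q^{\theta},\qquad
\theta=\frac{3}{5q-6}\in[0,1].
\end{equation}
The case $q=2$ gives $V\subset L^4(\Omega)$. Hence the identity
\begin{equation}\label{eq:cancel}
(v\otimes v,\nabla v)=0,
\end{equation}
which on $\mathcal V$ is an integration by parts, holds by continuity for all $v\in V$.

\subsection{On the two notions of solution}

\begin{definition}\label{def:LH}
A \emph{Leray--Hopf weak solution} is a field $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ such
that
\[
\int_0^T\big[(u,\partial_t\phi)-(\nabla u,\nabla\phi)-((u\cdot\nabla)u,\phi)\big]\dd t
=-(u_0,\phi(0))
\]
for all solenoidal $\phi\in C_0^\infty([0,T)\times\Omega)$, which satisfies \eqref{eq:EE}
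with ``$\le$'' and attains $u_0$ strongly in $H$. We shall not need the last two properties.
\end{definition}

\begin{definition}\label{def:VW}
A \emph{very-weak solution} is a field $u\in L^2_{loc}((0,T)\times\Omega)$ such that
$u(t)\in H$ for a.e.\ $t$ and
\begin{equation}\label{eq:VW}
\int_0^T\big[(u,\partial_t\phi)+(u,\Delta\phi)+(u\otimes u,\nabla\phi)\big]\dd t
=-(u_0,\phi(0))
\end{equation}
for all solenoidal $\phi\in C^\infty([0,T]\times\overline\Omega)$ that vanish on
$\partial\Omega$ and at $t=T$.
\end{definition}

\begin{remark}\label{rem:normal}
The requirement $u(t)\in H$ means $\nabla\cdot u=0$ in $\Omega$ and $u\cdot n=0$ on
$\partial\Omega$. Only the first of these is written in \cite[Definition~2]{BC}. The second
is used in the proof there, when $u$ is taken to be orthogonal to the gradient of the
adjoint pressure. It has to be read as part of the definition, since otherwise
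Theorem~\ref{thm:veryweak} is false.

To see this, take $\Omega=\{1<|x|<2\}$ and $u=t\,x/|x|^3$, a potential flow of the type
considered by Serrin~\cite{Ser}. Both $u$ and $(u\cdot\nabla)u$ are gradients, so the first
and third terms in \eqref{eq:VW} vanish. Since $\Delta u=0$, the second term equals
$\int_{\partial\Omega}u\cdot\partial_n\phi\dd S$. This also vanishes, because on
$\partial\Omega$ the field $u$ is parallel to $n$ and
$n\cdot\partial_n\phi=\nabla\cdot\phi=0$. Thus $u$ is smooth and solenoidal and satisfies
\eqref{eq:VW} with $u_0=0$, but it violates \eqref{eq:EE}.
\end{remark}

The equations enter our proofs only through the following standard lemma.

\begin{lemma}\label{lem:ODE}
Let $u_0\in H$, and let $u$ be a Leray--Hopf weak solution, or a very-weak solution
belonging to $L^2(0,T;H)$. Then $(u(t),e_k)$ coincides for a.e.\ $t$ with an absolutely
continuous function $c_k$ on $[0,T]$, and
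\begin{equation}\label{eq:ODE}
c_k'+\lambda_kc_k=(u\otimes u,\nabla e_k)\quad\text{a.e.},\qquad c_k(0)=(u_0,e_k).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that, for all $\eta\in C_0^\infty([0,T))$,
\[
\int_0^T\Big(\eta'\,(u,e_k)+\eta\,\big[(u\otimes u,\nabla e_k)-\lambda_k(u,e_k)\big]\Big)\dd t
=-\eta(0)(u_0,e_k),
\]
because the square bracket belongs to $L^1(0,T)$. For a very-weak solution, take
$\phi=\eta e_k$ and use \eqref{eq:eigen}. For a Leray--Hopf solution, take $\phi=\eta\psi$
with $\psi\in\mathcal V$ and write $-((u\cdot\nabla)u,\psi)=(u\otimes u,\nabla\psi)$. Since
$u\otimes u\in L^1(0,T;L^2(\Omega))$, we may let $\psi\to e_k$ in $V$ and use
\eqref{eq:eigen} again.
\end{proof}

If $u\in L^\infty(0,T;H)$, the continuity of the $c_k$ gives
$\sum_kc_k(t)^2\le\|u\|_{\infty,2}^2$ for every $t$. We then use the representative
\begin{equation}\label{eq:rep}
u(t)=\sum_kc_k(t)e_k,\qquad t\in[0,T].
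\end{equation}
It is bounded and has continuous coefficients, so it is weakly continuous in $H$. Also,
$u(0)=u_0$.

\subsection{Comparison with earlier proofs}

In \cite{BC}, Theorem~\ref{thm:grad} is proved by approximating $u$ with smooth fields
simultaneously in $L^2(0,T;V)$ and $L^p(0,T;W^{1,q}_0(\Omega))$, mollifying in time, and
estimating the convective term in four ranges of $q$. The handling of the exponents has
since been clarified, and we claim no novelty for it. See \cite{BY19,BY20} for the range
$q\ge\frac95$ and for reductions by interpolation with the energy class, and Wang, Mei and
Huang~\cite{WMH} for criteria that combine $u$ and $\nabla u$. Our simplification is to
replace the two approximations by Lemma~\ref{lem:twotime}, which holds for every weak
solution. That lemma is an unaveraged form of the classical identity obtained with an even
time mollifier \cite[Sec.~4]{Gal00}. Stokes eigenfunction expansions were used for the energy
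equality in \cite{CFS,FHR}.

For Theorem~\ref{thm:veryweak} the method changes. The proof in \cite{BC} follows the duality
argument of Galdi~\cite{Gal19a,Gal19b}. It regularizes $u$ with the Bogovski\u{\i} operator
and solves a forward and a backward Oseen problem. It then applies $L^p$--$L^q$ maximal
regularity and an endpoint embedding theorem of Amann about $s/2$ times, and finally invokes
Shinbrot's theorem. Even for $s=4$, the proof in \cite{Gal19a} uses maximal regularity in
$L^{4/3}$. The recent local result \cite{Gal26}, for the Prodi--Serrin class, compares $u$
with solutions of Stokes problems and also iterates on the exponents. None of these tools
is needed in Section~\ref{sec:veryweak}.

The ingredients that we use instead have precedents. The regularization
$(I+\varepsilon A)^{-1}$ is standard for the Navier--Stokes equations \cite{Soh}. The
quadratic form of a resolvent was used by Brezis and Crandall~\cite{BrC} to prove uniqueness
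of distributional solutions of nonlinear diffusion equations. Bonicatto, Ciampa and
Crippa~\cite{BCC} obtain finite dissipation for advection--diffusion equations by a direct
energy estimate, under hypotheses that make the flux square integrable from the outset.
Here $u\otimes u$ is not known to be square integrable when $s>4$. We overcome this with
inequality \eqref{eq:key}, which to our knowledge has not been applied to this problem
before.

Both theorems are stated in \cite{BC} for bounded domains, with a comment that the proofs
adapt to other domains. We do use the boundedness of $\Omega$, and we make no claim in the
unbounded case.

\subsection{On the role of the Shinbrot condition}\label{sec:Shinbrot}

Under \eqref{eq:Shinbrot} we have $2\le r\le4$ and $\frac rs+\frac{4-r}2=1$. H\"older's
inequality applied to $|u|^r|u|^{4-r}$ gives
\[
\|u\|_4^4\le\|u\|_s^r\,\|u\|^{4-r}\le\|u\|_s^r\,(1+\|u\|^2).
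\]
Hence $G\le\|u\|_s^r$, and \eqref{eq:Shinbrot} implies \eqref{eq:G}. In turn, \eqref{eq:G}
implies $u\in L^2(0,T;H)$, because
\[
\|u\|^2-1\le\frac{\|u\|^4}{1+\|u\|^2}\le|\Omega|\,G .
\]

Beir\~ao da Veiga and Yang~\cite{BY20} used this interpolation to reduce Shinbrot's theorem
to the case $r=s=4$ when $\|u\|$ is already known to be bounded. For us it says that
$\|u\otimes u\|^2$ grows at most linearly with the energy, with an integrable coefficient.
This is the growth allowed by Gronwall's lemma.

\section{On the gradient criteria for Leray--Hopf weak solutions}\label{sec:weak}

Let $u$ be a Leray--Hopf weak solution and fix $t\in(0,T]$. Put $F:=u\otimes u-\nabla u$.
Let $W(\tau):=\nabla u(\tau)$ for $\tau\in(0,t)$, and $W(\tau):=0$ for all other
$\tau\in\R$.

\begin{lemma}\label{lem:twotime}
For almost every $h\in(0,t)$,
\begin{equation}\label{eq:twotime}
(u(t-h),u(t))-(u_0,u(h))=\int_0^t\big(F(\tau),W(\tau+h)+W(\tau-h)\big)\dd\tau .
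\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ODE} and \eqref{eq:eigen}, $c_k'=(F,\nabla e_k)$. Integrate the derivative of
$c_k(\tau)c_k(\tau+h)$ over $(0,t-h)$ and sum over $k\le N$. This gives
\begin{multline*}
(P_Nu(t-h),u(t))-(P_Nu_0,u(h))\\
=\int_0^{t-h}\big(F(\tau),\nabla P_Nu(\tau+h)\big)\dd\tau
+\int_h^{t}\big(F(\tau),\nabla P_Nu(\tau-h)\big)\dd\tau .
\end{multline*}
The two integrands are bounded by $\|F(\tau)\|\,\|W(\tau\pm h)\|$. These bounds are
integrable in $\tau$ for almost every $h$, since by Tonelli's theorem
\[
\int_\R\int_0^t\|F(\tau)\|\,\|W(\tau\pm h)\|\dd\tau\dd h
\le\|F\|_{1,2}\,\|\nabla u\|_{1,2}<\infty .
\]
For such $h$, let $N\to\infty$ and apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
We may assume that $\frac95\le q\le\infty$ and $p=\frac{5q}{5q-6}$, with $p=1$ if
$q=\infty$. Indeed, in case (iii) we have $1+\frac2q\ge\frac{5q}{5q-6}$. In case (i), the
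three pairs $(p,q)$, $(3,\frac95)$ and $(2,2)$ all satisfy $\frac1p+\frac3q=2$, and
$q<\frac95<2$. H\"older's inequality then gives
\[
\|\nabla u\|_{3,9/5}\le\|\nabla u\|_{p,q}^{\sigma}\|\nabla u\|_{2,2}^{1-\sigma},
\qquad\text{where }\ \frac59=\frac\sigma q+\frac{1-\sigma}2,
\]
which is case (ii) with $q=\frac95$.

With this value of $p$, the exponent in \eqref{eq:GN} satisfies $2\theta=p-1$. Therefore
\[
\|u\otimes u\|_{q'}=\|u\|_{2q'}^2\le C\,\|u\|_{\infty,2}^{3-p}\,\|\nabla u\|_q^{p-1},
\]
and so $u\otimes u\in L^{p'}(0,T;L^{q'}(\Omega))$.

Now let $h\to0$ through values for which \eqref{eq:twotime} holds. By weak continuity, the
left-hand side tends to $\|u(t)\|^2-\|u_0\|^2$. Since $p<\infty$, continuity of translations
gives $W(\cdot\pm h)\to W$ both in $L^p(\R;L^q(\Omega))$ and in $L^2(\R;L^2(\Omega))$. We use
the first convergence for the term $u\otimes u$ of $F$ and the second for the term
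$\nabla u$. The result is
\[
\|u(t)\|^2-\|u_0\|^2=2\int_0^t(u\otimes u,\nabla u)\dd\tau-2\int_0^t\|\nabla u\|^2\dd\tau .
\]
By \eqref{eq:cancel} the first integrand vanishes for a.e.\ $\tau$, and \eqref{eq:EE}
follows.
\end{proof}

\section{On the Shinbrot criterion for distributional solutions}\label{sec:veryweak}

Testing the equation with $P_Nu$ does not close the energy estimate. The nonlinear term is
bounded in terms of $\|u\|$, while the left-hand side controls only the low modes. We use
instead the weights $(1+\varepsilon\lambda_k)^{-1}$. The energy that they discard is exactly
$\varepsilon$ times the weighted dissipation, and this is enough to close the estimate.

\begin{proof}[Proof of Theorem~\ref{thm:veryweak}]
By Section~\ref{sec:Shinbrot}, $G\in L^1(0,T)$ and $u\in L^2(0,T;H)$. In particular,
Lemma~\ref{lem:ODE} applies.

\smallskip\noindent\emph{Step 1: $u$ belongs to the energy class.}
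Fix $\varepsilon>0$ and $N\ge1$, put $m_k:=(1+\varepsilon\lambda_k)^{-1}$, and define the
following functions of time:
\[
v:=\sum_{k\le N}m_kc_ke_k,\qquad E:=\sum_{k\le N}m_kc_k^2,\qquad
D:=\sum_{k\le N}\lambda_km_kc_k^2,\qquad R:=\frac{\|u-P_Nu\|^2}{\varepsilon}.
\]
The sums are finite, so $E$ is absolutely continuous. From
$m_k+\varepsilon\lambda_km_k=1$ we get, for a.e.\ $t$,
\[
\|u\|^2=E+\varepsilon(D+R),\qquad
\|\nabla v\|^2=\sum_{k\le N}\lambda_km_k^2c_k^2\le\min\Big\{D,\frac E\varepsilon\Big\}.
\]
We multiply $1+E$ by the first bound for $\|\nabla v\|^2$, and $\varepsilon(D+R)$ by the
second. The factors $\varepsilon$ and $1/\varepsilon$ cancel:
\begin{equation}\label{eq:key}
(1+\|u\|^2)\,\|\nabla v\|^2\le(1+E)D+(D+R)E\le(1+2E)(D+R).
\end{equation}
Now multiply \eqref{eq:ODE} by $2m_kc_k$ and sum over $k\le N$. The definition of $G$ and
\eqref{eq:key} give
\begin{align*}
E'+2D=2(u\otimes u,\nabla v)&\le2\|u\|_4^2\,\|\nabla v\|\\
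&\le2\sqrt{G\,(1+2E)(D+R)}\le G\,(1+2E)+D+R .
\end{align*}
Thus $Y(t):=1+2E(t)+2\int_0^tD\dd\tau$ satisfies $Y'\le2GY+2R$. Since $E(0)\le\|u_0\|^2$,
Gronwall's lemma yields
\[
Y(t)\le\Big(1+2\|u_0\|^2+2\int_0^TR\dd\tau\Big)\exp\Big(2\int_0^TG\dd\tau\Big)
\qquad\forall\,t\in[0,T].
\]
Let $N\to\infty$ with $\varepsilon$ fixed. Then $\int_0^TR\dd\tau\to0$ by dominated
convergence, because $u\in L^2(0,T;H)$. Next let $\varepsilon\downarrow0$, so that
$m_k\uparrow1$. On the left-hand side both limits are monotone, and we obtain
\[
1+2\sum_kc_k(t)^2+2\int_0^t\sum_k\lambda_kc_k^2\dd\tau
\le\big(1+2\|u_0\|^2\big)\exp\Big(2\int_0^TG\dd\tau\Big)
\]
for every $t\in[0,T]$. Hence $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, and we may use the
representative \eqref{eq:rep}.

\smallskip\noindent\emph{Step 2: the energy equality.}
Multiply \eqref{eq:ODE} by $c_k$, sum over $k\le N$ and integrate. For every $t\in[0,T]$,
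\[
\frac12\|P_Nu(t)\|^2+\int_0^t\|\nabla P_Nu\|^2\dd\tau
=\frac12\|P_Nu_0\|^2+\int_0^t(u\otimes u,\nabla P_Nu)\dd\tau .
\]
By \eqref{eq:cancel}, the last integrand tends to $0$ for a.e.\ $\tau$ as $N\to\infty$. It is
bounded by $\|u\|_4^2\|\nabla u\|$. This bound is integrable, since by Step~1 both
$\|u\|_4^4=G\,(1+\|u\|^2)$ and $\|\nabla u\|^2$ belong to $L^1(0,T)$. Dominated convergence
gives \eqref{eq:EE}.

Finally, \eqref{eq:EE} shows that $\|u(t)\|$ is continuous. Together with weak continuity,
this gives $u\in C([0,T];H)$.
\end{proof}

\end{document}
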